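\documentclass[letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\bf A Short Proof of the Central Degeneration Theorem for Semi-infinite Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou's theorem states that, in Gaitsgory's family, the closure of a semi-infinite orbit in the affine Grassmannian degenerates to the closure of a single semi-infinite orbit in the affine flag variety. We give a short elementary proof, uniform in the group and in the Weyl chamber. One inclusion is an explicit formula, and the other comes from rescaling a convergent sequence of vectors. We deduce the compatibility with Levi restriction. The same rescaling identifies the support of the special fiber of a global Schubert variety, without nearby cycles.
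\end{abstract}

\tableofcontents

\section{Introduction}

When a variety degenerates, it is usually easy to produce some points of the limit and harder to show that there are no others. A torus action can help with the second task, because it ties every point of the limit to a fixed point. We apply this principle to a degeneration from geometric representation theory.

Semi-infinite orbits are the attracting cells for a one-parameter subgroup acting on the affine Grassmannian $Gr$. Mirkovi\'c and Vilonen \cite{MV} used them to build the weight functors of the geometric Satake equivalence. Gaitsgory \cite{Gai} constructed central sheaves from a family in which $Gr\times G/B$ degenerates to the affine flag variety $Fl$. Zhu \cite{Zhu} found the limits of the closures of $G(\cO)$ orbits in this family. Zhou \cite{Zho} then studied the limits of semi-infinite orbits and of MV cycles, under the name of central degeneration.

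\subsection{Main results and earlier proofs}

Our purpose is to reprove the main theorem of \cite{Zho}, which is Theorem 1.1 and Theorem 4.8 there. As in that paper, $G$ is a connected reductive group over $\CC$, and all spaces carry their reduced structure. The notation is recalled in Section 2.

\begin{theorem}[Zhou]
For every $w\in W$ and $\mu\in X_*(T)$, the special fiber limit of $\overline{S_w^{\mu}}\subset Gr$ is $\overline{S_w^{(\mu,e)}}\subset Fl$.
\end{theorem}

The proof in \cite{Zho} constructs group schemes over $\Aone$ one root at a time, with separate cases for positive and negative roots. It compares their orbits with those of $N_w(\cK)$, and it locates the limits of fixed points by moment polytopes. We replace these steps by the single section
\[
\epsilon\longmapsto \exp\big((1-\epsilon/t)\,\xi\big)\,t^{\mu},
\qquad \xi\in\mathfrak n_w[t,t^{-1}],
\]
which shows that the limit contains $S_w^{(\mu,e)}$.

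One must also show that the limit contains nothing outside the closure of this orbit. That inclusion is not argued separately in \cite{Zho}, and it does not follow formally from the action of a group on the family (Example \ref{conic}). The other route to it that we know starts from Zhu's theorem on $G(\cO)$ orbits, which is proved with nearby cycles in \cite{Zhu, HR}. It then requires a comparison of the Bruhat order with the semi-infinite order, as in \cite{BV, Sch}. We use Lemma \ref{trap} instead, a statement about a diagonal action of $\CC^*$ on a projective space.

The only facts we take for granted in the proof are the lattice model, the Iwasawa decomposition, and the equality of the Zariski and classical closures of a constructible set. In particular, we never need to know which semi-infinite orbits lie in the closure of a given one.

The compatibility with Levi restriction \cite[Theorem 1.2]{Zho} follows in every type (Corollary \ref{levi}). Lemma \ref{trap} also gives a direct proof of the set-theoretic part of Zhu's theorem.

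\begin{theorem}[Zhu]
For a dominant coweight $\lambda$, the special fiber limit of $\overline{Gr^\lambda}$ is the union of the closures of the Iwahori orbits $I^{(w\lambda,e)}$, $w\in W$.
\end{theorem}

Zhu proves in addition that the scheme-theoretic special fiber is reduced. We do not reprove that.

\subsection{Organization}

Section 2 fixes notation. Section 3 proves the lemma on $\CC^*$ actions. The main theorem is proved in Section 4.1, and the rest of Section 4 treats variants and Levi restriction. Section 5 concerns $G(\cO)$ orbits. Nothing after Section 4.1 is used for the main theorem.

\subsection{Acknowledgments}

The idea behind Lemma \ref{trap} is that a limit of flow lines is a broken flow line. It is classical in Morse theory, and Totaro \cite{Tot} proves a version for $\mathbb G_m$ actions on projective schemes. We prove the special form that we need from scratch. The idea of moving the section $t^\mu$ by unipotent loops that preserve the flag is Zhou's, and our formula is a shortcut for her construction. Haines and Richarz \cite{HR} studied attracting sets in this family by sheaf-theoretic methods. The device in Section 5 of adapting the Weyl chamber to a maximal Iwahori orbit comes from their work.

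\section{The global affine flag variety and semi-infinite orbits}

\subsection{The family}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $W$ be the Weyl group and $N$ the unipotent radical of $B$. For $w\in W$ put $N_w=wNw^{-1}$, with Lie algebra $\mathfrak n_w$. Let $\cK=\CC((t))$, $\cO=\CC[[t]]$ and $R=\CC[t,t^{-1}]$, and let $I\subset G(\cO)$ be the Iwahori subgroup defined by $B$.

We use the group-theoretic description of Gaitsgory's family $Fl_{\Aone}\to\Aone$, as in \cite[Section 2.2]{Zho}. Its fiber over $\epsilon$ is
\[
G(R)/I_\epsilon,\qquad I_\epsilon=\{g\in G(\CC[t]) : g(\epsilon)\in B\}.
\]
For $g\in G(R)$, write $[g]_\epsilon$ for its class in this fiber and $[g]$ for its class in $Gr=G(R)/G(\CC[t])=G(\cK)/G(\cO)$. The fiber over $0$ is $Fl=G(\cK)/I$. Over $\CC^*$, the map $[g]_\epsilon\mapsto(\epsilon,[g],g(\epsilon)B)$ identifies the family with $\CC^*\times Gr\times G/B$. An element of $G(R[\epsilon])$ defines a section of the family, and it acts on the family by left multiplication. In particular $T$ acts, preserving each fiber.

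The affine Grassmannian is an increasing union of $T$-stable projective varieties $Gr_r$, each containing finitely many of the points $[t^\nu]$, $\nu\in X_*(T)$. The preimage $X_r\subset Fl_{\Aone}$ of $Gr_r$ has a $T$-equivariant closed embedding over $\Aone$,
\begin{equation}\label{embed}
X_r\hookrightarrow \Aone\times\PP(V),
\end{equation}
where $V$ is a finite-dimensional representation of $T$ depending on $r$.

We recall how (\ref{embed}) comes from the lattice model. Choose $G\subset GL_n$ with $T$ diagonal and $B$ upper triangular. Then $Gr$ and $G/B$ are closed in their counterparts for $GL_n$ (for $Gr$ see \cite[Section 1.2]{Zhu2}). Hence so is the $G/B$ bundle $Fl_{\Aone}$ over $\Aone\times Gr$. For $GL_n$, a point of $X_r$ consists of $\epsilon$, a lattice $L$ with $t^r\CC[t]^n\subset L\subset t^{-r}\CC[t]^n$, and a complete flag in $L/(t-\epsilon)L$. This is a chain of subspaces of
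\[
t^{-r}\CC[t]^n\big/(t-\epsilon)t^r\CC[t]^n .
\]
For every $\epsilon$, this space has the basis of weight vectors $t^je_i$, $|j|\le r$. Pl\"ucker coordinates in that basis give (\ref{embed}).

A subset of $Gr$ or $Fl_{\Aone}$ is closed if its intersection with each $Gr_r$ or $X_r$ is Zariski closed.

\begin{definition}
For $S\subset Gr$ put
\[
\cF(S)=\CC^*\times S\times\{eB\}=\{[g]_\epsilon : \epsilon\ne0,\ [g]\in S,\ g(\epsilon)\in B\}.
\]
The \emph{special fiber limit} of $S$ is the closed set $\widetilde S=\overline{\cF(S)}\cap Fl$.
\end{definition}

The value of $t^\nu$ at $t=\epsilon\neq 0$ lies in $T$. So $\cF(\{[t^\nu]\})$ is the section $\epsilon\mapsto[t^\nu]_\epsilon$ over $\CC^*$. Its limit is $[t^\nu]_0$, the fixed point indexed by the translation $(\nu,e)$ in $W_{aff}=X_*(T)\rtimes W$.

\subsection{Semi-infinite orbits}

Let $S_w^\nu\subset Gr$ and $S_w^\gamma\subset Fl$ be the $N_w(\cK)$ orbits of the $T$-fixed points indexed by $\nu\in X_*(T)$ and $\gamma\in W_{aff}$. The Iwasawa decomposition says that, for fixed $w$, these orbits cover $Gr$ and $Fl$. They are also orbits of $N_w(R)=\exp(\mathfrak n_w\otimes R)$, because this subgroup is $t$-adically dense in $N_w(\cK)$ and stabilizers are open.

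Let $\CC^*$ act through a cocharacter $\chi$ of $T$ whose weights on $\mathfrak n_w$ are positive, and put
\[
p(y)=\lim_{s\to0}\chi(s)y .
\]
If $x$ is $T$-fixed and $\xi\in\mathfrak n_w\otimes R$, then $\chi(s)\exp(\xi)x=\exp(\mathrm{Ad}_{\chi(s)}\xi)x$ tends to $x$. Thus, in both $Gr$ and $Fl$,
\begin{equation}\label{cells}
\text{the $N_w(\cK)$ orbit of a $T$-fixed point $x$ is $p^{-1}(x)$.}
\end{equation}
In particular, $y$ and $p(y)$ always lie in the same orbit.

\section{Torus equivariant families}

Let $V=\bigoplus_i V_i$ be a finite-dimensional complex vector space, with $s\in\CC^*$ acting on $V_i$ by $s^i$. For $y=[v]\in\PP(V)$, let $m(y)$ be the lowest weight that occurs in $v$. Then $p(y)=\lim_{s\to0}s\cdot y$ is the class of the component of $v$ of weight $m(y)$. This description shows that the fibers of $p$ are locally closed.

Let $\CC^*$ and $p$ act on $\Aone\times\PP(V)$ through the second factor. For a subset $Y$ of this product, write $\lim Y=\{y : (0,y)\in\overline Y\}$.

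\begin{lemma}\label{trap}
Let $Y\subset\Aone\times\PP(V)$ be constructible and $Z\subset\PP(V)$ closed, both stable under $\CC^*$. Suppose that
\begin{enumerate}
\item[(a)] $\lim p(Y)\subset Z$;
\item[(b)] if $y\in\lim Y$ and $p(y)\in Z$, then $y\in Z$.
\end{enumerate}
Then $\lim Y\subset Z$.
\end{lemma}

\begin{proof}
Suppose not, and choose $x\in(\lim Y)\setminus Z$ with $m=m(x)$ minimal. The set $\lim Y$ is closed and $\CC^*$-stable, so by (b) we may replace $x$ by $p(x)$. Thus $x=[v]$ with $v\in V_m$. Shifting all the weights does not change the action on $\PP(V)$, so we may assume $m=0$. Fix a Hermitian norm for which the $V_i$ are orthogonal.

Since $Y$ is constructible, there are points $(\epsilon_k,[v_k])\in Y$ with $\epsilon_k\to0$ and $v_k\to v$. Split $v_k=v_k^-+v_k^0+v_k^+$ according to the sign of the weights. Then $v_k^0\to v$ and $v_k^\pm\to0$.

If $v_k^-=0$ for infinitely many $k$, then along these $k$ we have $p([v_k])=[v_k^0]\to x$. This gives $x\in Z$ by (a), a contradiction. So we may assume that $0<\|v_k^-\|<1$ for all $k$.

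Choose a real number $s_k\in(0,1)$ with $\|s_k\cdot v_k^-\|=1$. Acting by $s_k$ fixes $v_k^0$ and does not increase the norm of $v_k^+$. Along a subsequence, therefore,
\[
s_k\cdot v_k\longrightarrow u+v,
\]
where $u$ is a unit vector with only negative weights. The point $y=[u+v]$ lies in $\lim Y$ and has $m(y)<0$. By minimality, $y\in Z$. But then $x=\lim_{s\to\infty}s\cdot y$ lies in $Z$, a contradiction.
\end{proof}

\begin{example}\label{conic}
Let $Y$ be the family of hyperbolas $ab=\epsilon$, $\epsilon\ne0$, in $\mathbb A^2\subset\PP^2$, with $s\cdot(a,b)=(sa,s^{-1}b)$. Each fiber is the orbit of $(1,\epsilon)$. Yet $\lim Y$ is a union of two lines, while the orbit closure $Z$ of $(1,0)$ is only one of them. Here (b) holds and (a) fails. For the inverse action, (a) holds and (b) fails.
\end{example}

\section{Limits of semi-infinite orbits and Levi restriction}

\subsection{The main theorem}

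\begin{theorem}\label{main}
Let $w\in W$ and $\mu\in X_*(T)$. The special fiber limit of $S=\overline{S_w^\mu}$ is $Z=\overline{S_w^{(\mu,e)}}$.
\end{theorem}

\begin{proof}
\emph{Step 1: $Z\subset\widetilde S$.} A point of $S_w^{(\mu,e)}$ has the form $[\exp(\xi)t^\mu]_0$ with $\xi\in\mathfrak n_w\otimes R$. Put
\[
g_\epsilon=\exp\big((1-\epsilon/t)\,\xi\big)\,t^\mu\in G(R[\epsilon]).
\]
For $\epsilon\ne0$ we have $[g_\epsilon]\in S_w^\mu$ and $g_\epsilon(\epsilon)=\mu(\epsilon)\in B$, so $[g_\epsilon]_\epsilon\in\cF(S)$. At $\epsilon=0$ this section passes through the given point. Since $\widetilde S$ is closed, it contains $Z$.

\medskip
\emph{Step 2: the reverse inclusion in finite dimensions.} Let $S'$ be the union of the orbits $S_w^\nu$ for which $[t^\nu]_0\in Z$. It contains $S_w^\mu$. Fix $r$ and put $A=S'\cap Gr_r$. By (\ref{cells}), $A$ is a finite union of fibers of $p$ in $Gr_r$, so it is constructible and $\CC^*$-stable.

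Using (\ref{embed}), apply Lemma \ref{trap} to $\cF(A)$ and $Z\cap X_r$. Condition (a) holds because $p(\cF(A))$ consists of finitely many sections $\epsilon\mapsto[t^\nu]_\epsilon$, each with $[t^\nu]_0\in Z$. Condition (b) holds by (\ref{cells}), because $Z$ is stable under $N_w(\cK)$. Hence $\widetilde A\subset Z$.

\medskip
\emph{Step 3: passage to closures.} We check that $A$ is closed. If $a\in\overline A\cap S_w^\nu$, then $[t^\nu]=p(a)\in\overline A$. So $\overline{\cF(A)}$ contains $[t^\nu]_\epsilon$ for all $\epsilon\ne0$, and hence for $\epsilon=0$. Step 2 gives $[t^\nu]_0\in Z$, which means that $a\in A$.

As $r$ is arbitrary, $S'$ is closed and therefore contains $S$. The set $\cF(S')\cup Z$ is closed as well, since its intersection with $X_r$ is $\overline{\cF(A)}\cup(Z\cap X_r)$. It contains $\cF(S)$ and its special fiber is $Z$. Hence $\widetilde S\subset Z$.
\end{proof}

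\subsection{Two variants of the statement}

Closures in an ind-variety are sometimes defined as unions of closures of finite-dimensional pieces. The next lemma shows that this convention leads to the same theorem.

\begin{lemma}\label{ind}
Let $A_1\subset A_2\subset\cdots$ be closed subsets of $Gr$ or $Fl$ whose union $A$ is stable under $N_w(R)$. Then $A$ is closed.
\end{lemma}

\begin{proof}
We treat $Fl$; the case of $Gr$ is the same. The set $A\cap X_r$ is a finite union of locally closed sets $S_w^\gamma\cap X_r$. An irreducible complex variety is not a countable union of proper closed subsets, so each component of each of these sets lies in some $A_j$. Hence $A\cap X_r=A_j\cap X_r$ for large $j$.
\end{proof}

Each element of $G(R[\epsilon])$ carries each $X_r$ into some $X_{r'}$. So the lemma gives
\begin{equation}\label{weak}
\overline{S_w^\nu}=\bigcup_r\overline{S_w^\nu\cap Gr_r},
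\qquad
\overline{S_w^\gamma}=\bigcup_r\overline{S_w^\gamma\cap X_r}.
\end{equation}
In the notation of Theorem \ref{main}, consider also the union of the special fiber limits of the varieties $S\cap Gr_r$. It lies in $Z$, and it contains $S_w^{(\mu,e)}$ by Step 1. It is stable under $N_w(R)$, because multiplication by $\exp((1-\epsilon/t)\xi)$ preserves $\cF(S)$. By the lemma it is closed, so it equals $Z$.

\begin{remark}
The statement in \cite{Zho} mentions arbitrary matrix groups, although the standing hypothesis there is that $G$ is connected and reductive. Theorem \ref{main} does hold for every connected linear algebraic group. Write $G=G_u\rtimes H$, with $G_u$ the unipotent radical and $T\subset H$. Step 1 is unchanged. Projection to the family for $H$ sends $\widetilde S$ into the corresponding orbit closure $Z_H$, by the reductive case. Every point of $Fl_G$ is a $G_u(\cK)$ translate of its projection, viewed in $Fl_H\subset Fl_G$. Since $Z_H\subset Z$ and $G_u\subset N_w$, we obtain $\widetilde S\subset Z$.
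\end{remark}

\subsection{Levi restriction}

Let $P\supset wBw^{-1}$ be a parabolic subgroup with Levi factor $M\supset T$ and projection $q:P\to M$. Form the family for $M$ using its Borel subgroup $B\cap M$, so that $Gr_M\subset Gr$ and $Fl_M\subset Fl$. Let $S_{w,M}^\mu$ and $S_{w,M}^{(\mu,e)}$ be the $(N_w\cap M)(\cK)$ orbits of $[t^\mu]$ and $[t^\mu]_0$.

Choose a cocharacter $\eta$ of $T$ that is central in $M$ and has positive weights on the unipotent radical of $P$. The restriction map is $r_P(y)=\lim_{s\to0}\eta(s)y$. Let $D\subset Gr$ and $D'\subset Fl$ be the preimages under $r_P$ of the connected components of $Gr_M$ and $Fl_M$ through $[t^\mu]$ and $[t^\mu]_0$. On orbit closures one has to restrict $r_P$ to $D$ or $D'$, as the case $M=T$ already shows.

\begin{corollary}\label{levi}
The map $r_P$ sends $S_w^\mu$ onto $S_{w,M}^\mu$ and $S_w^{(\mu,e)}$ onto $S_{w,M}^{(\mu,e)}$. For $S=\overline{S_w^\mu}$ we have
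\[
r_P(S\cap D)=\overline{S_{w,M}^\mu},
\qquad
r_P(\widetilde S\cap D')=\overline{S_{w,M}^{(\mu,e)}},
\]
and the second set is the special fiber limit of the first in the family for $M$.
\end{corollary}

\begin{proof}
For $n\in N_w(R)$ and a $T$-fixed point $x$ we have $r_P(nx)=q(n)x$. This proves the first assertion. The last assertion is Theorem \ref{main} for $M$.

Put $\Omega=S_w^{(\mu,e)}$, so that $\widetilde S=\overline\Omega$ by Theorem \ref{main}. The set $\overline{r_P(\Omega)}$ lies in $\overline\Omega\cap D'$ and is fixed pointwise by $r_P$. This gives one inclusion in the second equality.

Conversely, let $y\in\overline\Omega\cap D'$. By (\ref{weak}), $y\in\overline{\Omega\cap X_r}$ for some $r$. The image under $r_P$ of $E=\{y\}\cup(\Omega\cap X_r)$ lies in one component of $Fl_M$ and in $X_r$, so it lies in a connected projective subvariety of $Fl_M$. In a large enough embedding (\ref{embed}), that subvariety lies in the projectivization of a single weight space of $\eta$. On $E$, the map $r_P$ is then the linear projection to this weight space, and so it is continuous. Hence $r_P(y)\in\overline{r_P(\Omega)}$.

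The same argument in $Gr$ proves the first equality.
\end{proof}

Letting $wBw^{-1}$ run over the Borel subgroups of $P$ that contain $T$ gives the commutative squares of \cite[Theorem 1.2]{Zho}.

\section{Connections with global Schubert varieties}

Let $Gr^\lambda=G(\cO)\cdot[t^\lambda]$, and let $I^\gamma\subset Fl$ be the Iwahori orbit of the fixed point $x$ indexed by $\gamma$. We use the standard description
\begin{equation}\label{bruhat}
I^\gamma=\Big(\prod \exp(\mathfrak g_\alpha t^k)\Big)\cdot x .
\end{equation}
The product runs, in a suitable order, over the affine roots $\alpha+k$ that are positive on the base alcove and negative on the alcove of $\gamma$. All of its factors lie in $I_0$, so Iwahori orbits are also $I_0$ orbits.

\begin{theorem}
For a dominant coweight $\lambda$, the special fiber limit $Q$ of $\overline{Gr^\lambda}$ equals $\bigcup_{w\in W}\overline{I^{(w\lambda,e)}}$.
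\end{theorem}

\begin{proof}
If $g(t)\in I_0$, then $g(t-\epsilon)\in I_\epsilon$, and multiplication by it preserves $\cF(\overline{Gr^\lambda})$. Hence $Q$ is a finite union of Iwahori orbits. It contains each point $[t^{w\lambda}]_0$, which gives one inclusion.

Conversely, let $C=I^\gamma$ be an orbit that is dense in an irreducible component of $Q$. Then $C$ is open in $Q$. Choose points $z$ in the base alcove and $z'$ in the alcove of $\gamma$ with $z-z'$ regular. Let $w$ be such that the roots of $N_w$ are those positive on $z-z'$. Each root $\alpha$ in (\ref{bruhat}) satisfies $\alpha(z)+k>0>\alpha(z')+k$, so it is a root of $N_w$. Thus $C\subset S_w^\gamma$, and $p(C)\subset C$ for this $w$.

The tangent space of $Gr^\lambda$ at $[t^{w\lambda}]$ is the sum of the spaces $\mathfrak g_\alpha t^k$ with $0\le k<\langle\alpha,w\lambda\rangle$. Only roots of $N_w$ occur, so $A=N_w(\cO)\cdot[t^{w\lambda}]$ is open and dense in $Gr^\lambda$. For $Y=\cF(A)$ we therefore have
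\[
\lim Y=Q,\qquad \lim p(Y)=\{[t^{w\lambda}]_0\}.
\]
Take $Z=Q\setminus C$ in Lemma \ref{trap}. Condition (b) holds because $p(C)\subset C$, and the conclusion of the lemma is false. So (a) fails, which says that $[t^{w\lambda}]_0\in C$. Hence $C=I^{(w\lambda,e)}$.
\end{proof}

\end{document}
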